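\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Jac{\mathrm{Jac}}
\def\Pic{\mathrm{Pic}_{\mathbf R}}
\def\dist{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Real Billiard Algebra of Pencils of Quadrics:\\ The Sharp Number of Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dragovi\'c and Radnovi\'c showed that two lines tangent to the same $d-1$ confocal quadrics in $d$-dimensional space are joined by at most $d-1$ reflections in quadrics of the confocal family. The mirrors given by their argument may be complex. We solve the problem for real mirrors. For $d\ge3$, any two such lines in Euclidean space are joined by at most $\lfloor(5d-7)/4\rfloor$ real reflections, and this number is optimal. Thus the bound $d-1$ holds over the reals for $d\le6$, and fails in every higher dimension. For oriented lines the optimal number is $\lfloor3(d-1)/2\rfloor$. We also find both optimal bounds for each of the $2^{d-1}$ caustic types and, for unoriented lines, all the values that the required number of reflections can take. The proofs use {\em the real billiard algebra}, a compact group acting simply transitively on the oriented lines, whose characters we express through harmonic measures.
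\end{abstract}

\tableofcontents

\section{Introduction}

Two intersecting tangents of a conic are mirror images of each other in a confocal conic through their common point. In higher dimensions, two lines with the same caustics are usually skew, and one asks how many reflections lead from one to the other. Let $T$ be the set of lines in $\mathbf E^d$ that touch $d-1$ given quadrics of a confocal family. Continuing the work of Reid, Donagi and Kn\"orrer \cite{Re,Don,Kn}, Dragovi\'c and Radnovi\'c \cite{DR1} interpreted reflections as addition on the Jacobian of a hyperelliptic curve of genus $g=d-1$. Their central result on $T$ is that {\em at most $d-1$ reflections in quadrics of the family join any two of its lines} \cite[Section 3.3]{DR1}. It underlies the notions of $s$-skew lines and $s$-weak Poncelet trajectories, studied further in \cite{DR2,DR3}.

\smallskip

That theorem is a geometric form of Jacobi inversion, and its proof belongs to complex geometry. The solution of a real inversion problem may contain pairs of complex conjugate points, and the corresponding mirrors are then absent from $\mathbf E^d$. In this paper all mirrors and all lines are required to be real. Let $N$ be the least number such that any two lines of $T$ are joined by at most $N$ real reflections, and let $N^+$ be the same number for oriented lines. The answer is governed by {\em the number $k$ of pairs of caustics of the same geometric type}. We prove that
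$$
d-1\le N\le d-1+\max\Bigl\{0,\Bigl\lfloor\frac{k-1}2\Bigr\rfloor\Bigr\},
\qquad
d-1\le N^+\le d-1+k.
$$
{\em For every caustic type both upper bounds are attained, and $N$ takes every value in its range} (Theorem \ref{th:main}). In particular, {\em for $d\ge3$ the optimal bound that depends only on the dimension is $\lfloor(5d-7)/4\rfloor$}. So the theorem of \cite{DR1} can be strengthened to real mirrors if $d\le6$, while for each $d\ge7$ its literal reading in $\mathbf E^d$ is false. In all dimensions, $d-1$ real mirrors still suffice for two lines in the same connected component of $T$, and for all pairs of lines if the caustics are close to the degenerate quadrics.

\smallskip

The closest earlier results concern divisors supported at real points. Scheiderer \cite{Sch} proved that, on a smooth real curve with real points, every real class of large degree contains an effective divisor of this kind. Huisman \cite{Hu} and Monnier \cite{Mon} showed that degree $2g-1$ is enough if the curve has at least $g$ ovals. Translated to billiards by Theorem \ref{th:algebra} below, this gives $2d-3$ reflections. Their device of forcing real points by parity is the basis of our upper bounds. Baldi, Kummer and Plaumann \cite{BKP} obtained lower bounds for the required degree by comparing volumes in the real Jacobian, and our lower bounds are also proved by a measure argument. The billiard problem differs from theirs because reflection in a caustic is trivial. One pair of lines thus corresponds to many divisor classes. This lowers the upper bound, and a lower bound has to exclude all these classes at once.

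\smallskip

The paper has the following plan. Section \ref{sec:prelim} fixes the notation and collects the facts on real divisors that we need. Section \ref{sec:algebra} constructs the real billiard algebra. It is a real version of the correspondences in \cite{Kn,DR1}, built from the polynomials of Jacobi, Moser and Mumford \cite{Mo,Mu}. We give a direct proof, since we need to know exactly which classes act trivially on real lines. Section \ref{sec:number} contains the new results: the upper bounds in Section \ref{sec:upper}, the estimates of harmonic measures in Section \ref{sec:harmonic}, sharpness and an explicit example in $\mathbf E^7$ in Section \ref{sec:sharp}, and the case of nearly degenerate caustics in Section \ref{sec:focal}. Section \ref{sec:conclusion} comments on the scope of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Confocal Families, Caustics and Real Mirrors}\label{sec:confocal}

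Let $d\ge2$, $g=d-1$ and $a_1<\dots<a_d$. The confocal family consists of the quadrics
$$
\mathcal Q_\lambda\ :\ Q_\lambda(x,x)=1,\qquad\text{where}\quad
Q_\lambda(x,v)=\sum_{i=1}^d\frac{x_iv_i}{a_i-\lambda}.
$$
Two of them have {\em the same geometric type} if no $a_i$ lies between their parameters. By Jacobi's theorem, a point with non-zero coordinates lies on exactly $d$ quadrics of the family, and their normals at this point are pairwise orthogonal. Intersection and tangency are understood projectively.

\begin{definition}
A {\em reflection in a real mirror} replaces a line by its mirror image in the tangent hyperplane to $\mathcal Q_\lambda$, $\lambda\in\mathbf R$, at a real common point of the line and the quadric. The $d+1$ degenerate members of the family are also mirrors: the hyperplane $x_i=0$ acts by the symmetry $\sigma_i:x_i\mapsto-x_i$, and the hyperplane at infinity acts by $\sigma_1\cdots\sigma_d$. An orientation of the line is carried along by the isometry.
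\end{definition}

Fix non-degenerate caustics $\mathcal Q_{\alpha_1},\dots,\mathcal Q_{\alpha_g}$ with $\alpha_1<\dots<\alpha_g$, and list all the $a_i$ and $\alpha_j$ as $b_1<\dots<b_{2g+1}$. The caustics have a real common tangent line if and only if
$$
\{b_{2j-1},b_{2j}\}=\{a_j,\alpha_j\}\quad(1\le j\le g),\qquad b_{2g+1}=a_d,
$$
see \cite{Kn,Au} and \cite[Section 2.4]{DR1}. We assume this throughout. The {\em caustic type} records, for each $j$, which of $a_j,\alpha_j$ is smaller.

Let $T$ and $T^+$ be the sets of unoriented and of oriented real common tangents. Denote by $\dist$ and $\dist^+$ the least number of reflections in real mirrors leading from one line to another in $T$ and in $T^+$. Their maxima over all pairs are $N$ and $N^+$. Clearly, $\dist(\ell,\ell')$ is the smaller of the values of $\dist^+(\ell,\ell')$ for the two orientations of $\ell'$, the orientation of $\ell$ being fixed.

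\smallskip

The real projective line is divided into {\em bands} and {\em gaps}:
$$
I_0=[-\infty,b_1],\quad I_j=[b_{2j},b_{2j+1}],\qquad
G_j=[b_{2j-1},b_{2j}],\quad G_d=[a_d,+\infty],
$$
where $1\le j\le g$. A band is {\em free} if neither of its ends is a caustic parameter, and {\em double} if both are. Double bands correspond to pairs of caustics of the same geometric type, so their number is $k$.

Write L in position $j$ if $\alpha_j<a_j$ and R otherwise, and put L in position $0$ and R in position $d$. The band $I_j$ is free if positions $j,j+1$ read LR, and double if they read RL. Hence {\em there are $k+1$ free bands, and free and double bands alternate}. The possible values of $k$ are $0,\dots,\lfloor g/2\rfloor$.

\subsection{Real Divisors on the Generalized Cayley Curve}

The generalized Cayley curve of \cite{DR1} is the smooth curve of genus $g$
$$
\mathcal C\ :\ y^2=\mathcal P(\lambda)=\prod_{i=1}^d(a_i-\lambda)\prod_{j=1}^g(\alpha_j-\lambda).
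$$
Let $\tau$ be the involution $y\mapsto-y$. Its fixed points, the Weierstrass points, are denoted by $\hat a_i$, $\hat\alpha_j$ and $\infty$. We call the $\hat\alpha_j$ {\em caustic points}. The real part $\mathcal C(\mathbf R)$ consists of the ovals $O_0,\dots,O_g$ lying over $I_0,\dots,I_g$. Names given to bands also apply to their ovals.

Let $\Pic$ be the group of classes of divisors invariant under complex conjugation. We use the following standard facts \cite{GH,Mu}.
\begin{itemize}
\item[-] The parity of the degree of an invariant divisor on each oval depends only on its class. The sum of these parities is the parity of the degree.
\item[-] By the Riemann--Roch theorem, a class in $\Pic$ of degree $n\ge g$ contains an effective invariant divisor through any $n-g$ prescribed real points.
\item[-] An effective divisor of degree $g$ that contains no pair $p+\tau p$ is the only effective divisor in its class.
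\item[-] The $2$-torsion of $\Jac(\mathcal C)$ is generated by differences of Weierstrass points.
\end{itemize}

\begin{lemma}\label{lem:inversion}
For $0\le z\le g$, let $Y_z\subset\Pic$ be the set of classes of degree $g$ that are odd on all ovals $O_j$, $j\ne z$. Then $(p_j)\mapsto[\sum p_j]$ is a homeomorphism $\prod_{j\ne z}O_j\to Y_z$.
\end{lemma}

\begin{proof}
An effective invariant divisor in such a class has a point on each of the $g$ ovals, and so has no other points. It contains no pair $p+\tau p$, hence it is unique. The map is thus a continuous bijection of compact Hausdorff spaces.
\end{proof}

The group $J^0$ of classes of degree $0$ that are even on all ovals is a translate of $Y_0$. Therefore it is a real torus of dimension $g$, whose fundamental group is generated by the loops that come from $O_1,\dots,O_g$.

\section{Billiard Law and Algebraic Structure on the Set of Real Lines}\label{sec:algebra}

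In this section we turn the counting of reflections into a problem on divisors.

\subsection{Lines and Divisors}

Let $\ell=\{x+tv\}$ be an oriented line, $|v|=1$. With $A(\lambda)=\prod(a_i-\lambda)$, consider the polynomials in $\lambda$
\begin{equation}\label{eq:UVW}
U=A\,Q_\lambda(v,v),\qquad V=A\,Q_\lambda(x,v),\qquad W=A\,\bigl(Q_\lambda(x,x)-1\bigr).
\end{equation}
The intersection of $\ell$ with $\mathcal Q_\lambda$ is given by the binary form
$$q_\lambda=Wt_0^2+2Vt_0t_1+Ut_1^2,\qquad t=t_1/t_0.$$
At $\lambda=a_i$ we have
\begin{equation}\label{eq:residue}
q_{a_i}=A_i(x_it_0+v_it_1)^2,\qquad A_i=\prod_{m\ne i}(a_m-a_i),
\end{equation}
and the sign of $A_i$ is $(-1)^{i-1}$. So $V^2-UW$ is divisible by $A$. Its leading term is $(-\lambda)^{2g+1}$, and therefore
$$
\ell\in T^+\quad\Longleftrightarrow\quad V^2-UW=\mathcal P.
$$

Let $\ell\in T^+$. Since the roots of $\mathcal P$ are simple, $U,V,W$ have no common root. In particular $(x_i,v_i)\ne(0,0)$ for all $i$. Taking $x\perp v$, we see that the group $\Gamma=\langle\sigma_1,\dots,\sigma_d\rangle$ acts freely on $T^+$. Define a meromorphic function on $\mathcal C$ by
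$$
t_\ell=\frac{y-V}{U}=-\frac{W}{y+V}.
$$
Its two values over $\lambda$ are the roots of $q_\lambda$. So the real intersections of $\ell$ with non-degenerate quadrics of the family are the points $x+t_\ell(p)v$, where $p=(\lambda,y)\in\mathcal C(\mathbf R)$, $p\neq\hat a_i,\infty$.

Denote by $R_p\ell$ the line reflected at this point in $\mathcal Q_\lambda$, and set $R_{\hat a_i}=\sigma_i$, $R_\infty=\sigma_1\cdots\sigma_d$. Then {\em the reflections in real mirrors are exactly the maps $R_p$, $p\in\mathcal C(\mathbf R)$}. The tangent hyperplane to a caustic contains the line, so $R_{\hat\alpha_j}$ is the identity.

\begin{lemma}\label{lem:cover}
For $\ell\in T^+$, the polynomial $U$ has one simple root $\mu_j$ in each of the bands $I_1,\dots,I_g$. The divisor of poles of $t_\ell$ is $D(\ell)+\infty$, where $D(\ell)=\sum_j(\mu_j,-V(\mu_j))$. The map $\Lambda(\ell)=[D(\ell)]$ is a covering $T^+\to Y_0$ whose fibres are the orbits of $\Gamma$.
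\end{lemma}

\begin{proof}
In the interior of $G_j$ we have $\mathcal P<0$, so the form $q_\lambda$ is definite there. By (\ref{eq:residue}) at the endpoint $a_j$, its sign is $(-1)^{j-1}$. Thus $U$ has alternating signs in the $d$ gaps. As $\deg U=g$, the first claim follows. The poles are then read off from the two expressions for $t_\ell$. At infinity $t_\ell^2\sim-\lambda$, so the pole there is simple.

Choose $x\perp v$, which means $\deg V<g$. Then $D(\ell)$ determines $U$, $V$ and $W$. Conversely, take any points $(\mu_j,y_j)\in O_j$, $1\le j\le g$. Put $U=\prod(\mu_j-\lambda)$, let $V$ be the polynomial of degree less than $g$ with $V(\mu_j)=-y_j$, and put $W=(V^2-\mathcal P)/U$. Inside $G_i$ the resulting form $q_\lambda$ is definite and has the sign of $U$, which is $(-1)^{i-1}$. So $q_{a_i}$ is semi-definite of this sign. It is degenerate, and it is non-zero because $a_i$ is a simple root of $\mathcal P$. Hence it has the form (\ref{eq:residue}), with a real pair $(x_i,v_i)$ that is unique up to sign.

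Expanding $U/A$, $V/A$, $W/A$ in partial fractions gives (\ref{eq:UVW}), and the leading coefficients give $|v|=1$, $x\cdot v=0$. This construction is continuous modulo $\Gamma$, so $D$ induces a homeomorphism $T^+/\Gamma\to O_1\times\dots\times O_g$. It remains to apply Lemma \ref{lem:inversion} and to recall that $\Gamma$ acts freely.
\end{proof}

The next lemma is the classical linearization of the billiard law, cf.\ \cite{MV}, in the form that we need.

\begin{lemma}\label{lem:shift}
For $\ell\in T^+$, the map $p\mapsto R_p\ell$ is continuous on $\mathcal C(\mathbf R)$, takes values in $T^+$, and satisfies
\begin{equation}\label{eq:shift}
\Lambda(R_p\ell)=\Lambda(\ell)-2[p-\infty].
\end{equation}
\end{lemma}

\begin{proof}
Take $x\perp v$ and write $t_\ell(p)=t_1/t_0$ with $t_0^2+t_1^2=1$. For $p\ne\hat a_i,\infty$, the mirror hyperplane is $\{\xi:\nu\cdot\xi=t_0\}$, where $\nu_i=(t_0x_i+t_1v_i)/(a_i-\lambda)$. It depends continuously on $p$. The two expressions for $t_\ell$ give
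$$
\nu\cdot v=t_0y/A,\qquad\nu\cdot x=t_0-t_1y/A.
$$
As $p\to\hat a_i$, we have $|y/A|\to\infty$. So $|\nu|\to\infty$, while $\nu_m$ stays bounded for $m\ne i$, and the hyperplane tends to $x_i=0$.

As $p\to\infty$, put $t=t_\ell(p)$. Since $t^2\sim-\lambda$, the normal is proportional to $tv+x+O(t^{-1})$. The reflected direction is $v'=-v-2x/t+O(t^{-2})$, and the reflected line contains the point $x+tv+tv'=-x+O(t^{-1})$. So it tends to $R_\infty\ell$. This proves continuity.

It is now enough to prove the other claims for all but finitely many $p$. We may thus assume that the reflection point is finite and has non-zero coordinates, and we take it as the base point $x$. The roots $\lambda_0,\dots,\lambda_g$ of $W$ are the parameters of the $d$ quadrics through $x$. The points $p_m=(\lambda_m,V(\lambda_m))$ are zeros of $t_\ell$: use the first expression for $t_\ell$ if $U(\lambda_m)\ne0$, and the second one otherwise. Since $t_\ell$ has degree $d$, they form its divisor of zeros, and $p$ is one of them.

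Now $V(\lambda_m)/A(\lambda_m)$ is the scalar product of $v$ with the normal $\bigl(x_i/(a_i-\lambda_m)\bigr)_i$ to $\mathcal Q_{\lambda_m}$. These normals are orthogonal. So the reflection preserves $W$, changes the sign of $V(\lambda_m)$ if $p_m=p$, and preserves the other values $V(\lambda_m)$. The polynomial $(V^2-UW)/A$, of degree $d-1$, keeps its values at $d$ points and is therefore unchanged. Hence $R_p\ell\in T^+$. The zeros of $t_{R_p\ell}$ are those of $t_\ell$, with $p$ replaced by $\tau p$. Since $\tau p-p$ is equivalent to $2\infty-2p$, we get (\ref{eq:shift}).
\end{proof}

\subsection{The Group Structure}

\begin{definition}
Let $K\subset\Pic$ be the subgroup generated by the caustic points. {\em The real billiard algebra} is the group $\mathcal B=\Pic/K$.
\end{definition}

\begin{theorem}\label{th:algebra}
There is a continuous and simply transitive action of $\mathcal B$ on $T^+$ in which the class of $p\in\mathcal C(\mathbf R)$ acts as $R_p$. Consequently, if $c\in\mathcal B$ takes $\ell$ to $\ell'$, then $\dist^+(\ell,\ell')$ is the least degree of an effective divisor that is supported on $\mathcal C(\mathbf R)$ and represents $c$.
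\end{theorem}

\begin{proof}
Let $\exp:\mathbf R^g\to J^0$ be the universal covering homomorphism. Let $\xi\in\mathbf R^g$ act on $Y_0$ as the translation by $-2\exp\xi$. By Lemma \ref{lem:cover}, this action lifts uniquely to a continuous action $\varphi_\xi$ on $T^+$, which commutes with $\Gamma$.

Let $w$ be a Weierstrass point on an oval, so that $R_w\in\Gamma$. Let $p(u)$ be a path on this oval starting at $w$, and let $\xi(u)$ be the lift of $[p(u)-w]$ starting at $0$. By Lemma \ref{lem:shift}, the paths $R_{p(u)}\ell$ and $\varphi_{\xi(u)}R_w\ell$ cover the same path in $Y_0$. They start at the same line, so they coincide.

Going once around the oval, we find that the corresponding period acts trivially. These periods generate the kernel of $\exp$. Thus $\varphi$ is an action of $J^0$, and
$$
R_p=\varphi_{[p-w]}R_w.
$$
In particular, the maps $R_p$ are commuting homeomorphisms of $T^+$. Define $R_E=\prod R_p^{m_p}$ for divisors $E=\sum m_p\,p$ supported on $\mathcal C(\mathbf R)$.

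Suppose that $[E]\in J^0$, and choose a Weierstrass point $w_j$ on each oval. Then
$$
E=\sum_j\sum_{p\in O_j}m_p(p-w_j)+\sum_jn_jw_j,
$$
where all $n_j$ are even and $\sum n_j=0$. The last sum is principal and acts trivially, so $R_E=\varphi_{[E]}$. Hence principal divisors act trivially. Every class in $\Pic$ contains a divisor supported on $\mathcal C(\mathbf R)$: move the class into $Y_0$ by adding and subtracting real points, and use Lemma \ref{lem:inversion}. So $\Pic$ acts on $T^+$, and $K$ acts trivially. The action is transitive, because it contains $\Gamma$, and because doubling is surjective on $J^0$.

Suppose that $c\in\Pic$ fixes a line. By (\ref{eq:shift}), the class $c-(\deg c)[\infty]$ is $2$-torsion, so $c$ is an integer combination of Weierstrass points. The group $K$ contains the double of each of these points, and the divisor of $y$ shows that $\infty\equiv\sum\hat a_i$ modulo $K$. Therefore $c\equiv\sum_{i\in S}\hat a_i$ for some set $S$, and $c$ acts as $\prod_{i\in S}\sigma_i$. As $\Gamma$ acts freely, $S$ is empty and $c\in K$.
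\end{proof}

The commutativity of the maps $R_p$ is the Double Reflection Theorem of \cite{CCS,DR1}.

\subsection{Connected Components}

The parity of an element of $\mathcal B$ on a free oval is well defined. On the remaining ovals, the parities of a representative can be prescribed arbitrarily by adding caustic points. Its degree can then be changed by any even number, by adding a multiple of $2\hat\alpha_1$. So the elements that are even on all free ovals form the image of $J^0$, which is a $g$-dimensional torus of index $2^{k+1}$ in $\mathcal B$. We equip $T^+$ with the measure that comes from the Haar measure of $\mathcal B$.

The components of $T^+$ were studied by Audin \cite{Au}. We label them as follows. For each free band $I_j$, put
$$
\varepsilon_j(\ell)=\mathrm{sgn}(x_jv_{j+1}-x_{j+1}v_j)\quad\text{if }j\ge1,
\qquad\varepsilon_0(\ell)=\mathrm{sgn}\,v_1.
$$

\begin{proposition}\label{prop:signs}
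The functions $\varepsilon_j$ do not vanish on $T^+$. An element of $\mathcal B$ changes $\varepsilon_j$ if and only if it is odd on $O_j$. Thus $T^+$ consists of $2^{k+1}$ tori, distinguished by the signs $\varepsilon_j$. Reversing the orientation changes all the signs and preserves the measure.
\end{proposition}

\begin{proof}
The function $t_\ell$ has one simple pole on each oval, so it maps each oval onto $\mathbf{RP}^1$. Its degree is the number of ovals, so these maps are bijective. By (\ref{eq:residue}), $t_\ell(\hat a_i)=-x_i/v_i$, while $t_\ell(\infty)=\infty$. The values of $t_\ell$ at the two Weierstrass points of a free oval $O_j$ are distinct, which says that $\varepsilon_j\ne0$.

By continuity, for $p\in O_m$ the line $R_p\ell$ has the same signs as $R_w\ell$, where $w$ is any Weierstrass point of $O_m$. If $O_m$ is not free, take a caustic point for $w$; no sign changes. If $O_m$ is free, take $w=\hat a_{m+1}$; then $\sigma_{m+1}$ changes $\varepsilon_m$ and no other sign.

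Finally, the reversal $v\mapsto-v$ changes all the signs and replaces $V$ by $-V$. So it conjugates $R_p$ to $R_{\tau p}$. It therefore normalizes the action of $\mathcal B$ and preserves the invariant measure.
\end{proof}

\section{Real Billiard Algebra and the Number of Reflections}\label{sec:number}

\subsection{Upper Bounds}\label{sec:upper}

Given $\ell,\ell'\in T^+$, call a free band $I_j$ {\em even} if $\varepsilon_j(\ell)=\varepsilon_j(\ell')$. Equivalently, the element $c\in\mathcal B$ that takes $\ell$ to $\ell'$ is even on $O_j$. Let $e(\ell,\ell')$ be the number of even free bands. We write $u_+=\max\{u,0\}$.

\begin{theorem}\label{th:upper}
For all $\ell,\ell'\in T^+$,
$$
\dist^+(\ell,\ell')\le g+\bigl(e(\ell,\ell')-1\bigr)_+.
$$
For each $\ell$ and almost every $\ell'$, there is a chain of this length with non-degenerate mirrors and finite reflection points.
\end{theorem}

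\begin{proof}
Let $I_z$ be an even free band if there is one, and a non-free band otherwise. Choose a point $q_j\in O_j$ for each of the $(e-1)_+$ even free bands different from $I_z$. By adding caustic points, choose a representative of $c-\sum q_j$ that is even on $O_z$ and odd on all other ovals. Its degree has the parity of $g$, so we can make it equal to $g$. By Lemma \ref{lem:inversion}, this class contains a divisor $\sum_{j\ne z}p_j$ with $p_j\in O_j$. Thus $c$ is represented by $g+(e-1)_+$ real points.

For the second claim, fix $\ell$ and the component of $\ell'$, and perform the reflections $R_{q_j}$ first. At each step, only finitely many points of the oval give a degenerate mirror or an infinite reflection point. Choose the $q_j$ different from these. The unsuitable tuples $(p_j)$ then form a null set, and so does its image under the smooth map $\prod_{j\ne z}O_j\to\mathcal B$.
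\end{proof}

\begin{corollary}\label{cor:upper}
We have
$$
g\le N\le g+\Bigl\lfloor\frac{k-1}2\Bigr\rfloor_+,\qquad g\le N^+\le g+k.
$$
Two lines in the same connected component of $T$ are joined by $g$ reflections in real mirrors of pairwise different bands.
\end{corollary}

\begin{proof}
Always $e\le k+1$. Reversing $\ell'$ replaces $e$ by $k+1-e$, so one of its two orientations has $e\le\lfloor(k+1)/2\rfloor$. For lines in the same component of $T$, one orientation has $e=0$. The lower bounds hold because sums of fewer than $g$ real points form a null set in $\mathcal B$.
\end{proof}

\subsection{Harmonic Measures as Characters}\label{sec:harmonic}

To go further, we need to see where the points of a divisor lie. For this we write the Abel map in terms of harmonic measures, as is customary in the theory of orthogonal polynomials on several intervals \cite{Wi,SY}.

Let $\Omega$ be the complement of the gaps in the Riemann sphere. Let $h_j$ be the continuous function on the sphere that is harmonic in $\Omega$, equal to $1$ on $G_j$, and equal to $0$ on the other gaps. The curve $\mathcal C$ is glued from two copies $\Omega^\pm$ of $\Omega$. Put
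$$
\chi_j(p)=\pm\tfrac12h_j(\lambda(p))\in\mathbf R/\mathbf Z\qquad\text{on the closure of }\Omega^\pm.
$$
This is a continuous map on $\mathcal C$. Since $h_j(\bar\lambda)=h_j(\lambda)$, it is locally harmonic, by the reflection principle and the removability of isolated singularities. So $d\chi_j$ has integer periods and is the real part of a holomorphic differential. By Abel's theorem, $\chi_j$ extends to a continuous homomorphism on divisor classes. Note that
\begin{equation}\label{eq:toggle}
\chi_j(\hat\alpha_j)=\tfrac12,\qquad\chi_j(\hat\alpha_i)=0\quad(i\ne j).
\end{equation}

For $S\subset\{1,\dots,d\}$, put $h_S=\sum_{j\in S}h_j$ and $\chi_S=\sum_{j\in S}\chi_j$. Write $\|u\|$ for the distance from $u$ to $\mathbf Z$. Then $0\le h_S\le1$ and $\|2\chi_S(p)\|=\|h_S(\lambda(p))\|$.

By (\ref{eq:toggle}), $2\chi_S$ is a character of $\mathcal B$. If $S$ is non-empty and proper, there is a band along which $h_S$ goes from $0$ to $1$, so this character is not constant on the identity component. Hence {\em $2\chi_S$ is uniformly distributed in $\mathbf R/\mathbf Z$ on every component of $\mathcal B$}.

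\begin{lemma}\label{lem:estimates}
\begin{itemize}
\item[(a)] Let $I\subset I'$ be concentric real intervals, $I$ closed and $I'$ open, with ratio of lengths $|I'|/|I|=\rho>1$. Suppose that $I'\setminus I$ is covered by gaps, and that $h_S$ has the same value on all gaps that meet $I'$. Then $\|h_S\|\le1/\rho$ on $I$. The same holds after a real M\"obius change of $\lambda$.
\item[(b)] Suppose that a gap other than $G_i$ contains a fixed interval $F$. Let $\kappa\notin F$ be a real point, $\Delta$ a disc centred at $\kappa$, and $\eta>0$. If $G_i$ lies in a small enough neighbourhood of $\kappa$, then $h_i<\eta$ outside $\Delta$.
\item[(c)] Suppose that $[b,b+\delta]$ lies in a gap, and that $h_S=0$ on all gaps that meet the disc $|\lambda-b|<\delta$. Then, for every $\eta>0$, we have $h_S<\eta$ in a disc about $b$ whose radius depends only on $\delta$ and $\eta$.
\end{itemize}
These estimates do not depend on the positions of the other gaps.
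\end{lemma}

\begin{proof}
(a) We may assume that $I=[-1,1]$ and, replacing $S$ by its complement if necessary, that the common value is $0$. Slit the plane along the real rays $|\lambda|\ge1$. In the resulting domain $h_S$ is subharmonic, and $w=\sqrt{1-\lambda^2}$ has positive real part. Let $u(w)$ be the harmonic measure, in the right half-plane, of the part $|w|\ge\sqrt{\rho^2-1}$ of the imaginary axis. On the slits, $h_S$ vanishes for $|\lambda|<\rho$ and is at most $1$ elsewhere. So $h_S\le u(w)$ by the maximum principle. On $I$ we have $0\le w\le1$, and
$$
u(w)=\frac2\pi\arctan\frac{w}{\sqrt{\rho^2-1}}\le\frac2\pi\arcsin\frac1\rho\le\frac1\rho.
$$
The last claim follows from the conformal invariance of harmonic measure.

(b) Let $f$ be the Green function of the complement of $F$ with pole at $\kappa$. By the maximum principle, $h_i\le f/\min_{G_i}f$. The numerator is bounded outside $\Delta$, and the denominator tends to infinity as $G_i$ shrinks to $\kappa$.

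(c) The function $h_S$ is subharmonic in the disc. It is therefore bounded by the harmonic measure of the boundary circle in the disc slit along $[b,b+\delta]$. This majorant tends to $0$ at $b$.
\end{proof}

\subsection{Sharpness and the Intermediate Values}\label{sec:sharp}

The idea is that a short band forces a reflection from its own quadrics, whereas a short gap lets the two adjacent bands substitute for each other. Combining the two effects, we can prescribe how many free bands influence the answer.

Fix a caustic type with $k\ge1$ and an integer $m$ with $1\le m\le k$. Let $I_s$ be the first double band, and $I_r$ the $(k-m+1)$-st one. Call the bands $I_s,\dots,I_r$ and the gaps $G_{s+1},\dots,G_r$ {\em inner}. Their union is $H=[\alpha_s,\alpha_{r+1}]$. The remaining $g-(r-s)$ bands are {\em outer}, and exactly $m+1$ of them are free.

For outer bands $I_z,I_{z'}$ with $z<z'$, put $S(z,z')=\{z+1,\dots,z'\}$. For an outer band $I_z$, let $S(z)$ be the set of indices of the gaps met on going from $I_z$ to $H$ in the positive direction of $\mathbf{RP}^1$. Thus $S(z)$ contains $s$, and contains none of $s+1,\dots,r+1$.

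\begin{definition}
The parameters $(a,\alpha)$ are {\em $\eta$-separated} if there are pairwise disjoint closed discs $\Delta_i$ $(s<i\le r)$, with real centres and disjoint from the outer bands, such that:
\begin{itemize}
\item[(S1)] $h_i<\eta$ outside $\Delta_i$, for $s<i\le r$;
\item[(S2)] $\|h_{S(z,z')}\|<\eta$ on all bands other than $I_z$ and $I_{z'}$;
\item[(S3)] $\|h_{S(z)}\|<\eta$ on all outer bands other than $I_z$, and $h_{S(z)}<\eta$ on all the discs.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
For every $\eta>0$, the $\eta$-separated parameters of the given type contain a non-empty open set.
\end{lemma}

\begin{proof}
Choose distinct points of $\mathbf{RP}^1$ in the required cyclic order, one for $H$ and one for each outer band, with $\infty$ for $I_0$. Take $H$ and the outer bands to be short intervals at these points. By Lemma \ref{lem:estimates}(a), applied to each of these intervals, (S2) and the first part of (S3) hold however $H$ is subdivided.

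Next apply Lemma \ref{lem:estimates}(c) at the right end $b$ of $H$. It gives a disc about $b$ in which all $h_{S(z)}$ are less than $\eta$, again for any subdivision of $H$. Inside this disc choose disjoint discs $\Delta_{s+1},\dots,\Delta_r$ that avoid the outer bands and have increasing centres in the interior of $H$.

Finally, take for $G_i$ a short interval about the centre of $\Delta_i$. Then (S1) holds by Lemma \ref{lem:estimates}(b). The endpoints obtained are named $a_i$ or $\alpha_j$ according to the caustic type. If the choices are made with $\eta/2$ in place of $\eta$, the same three estimates apply after any small change of the endpoints.
\end{proof}

\begin{proposition}\label{prop:exact}
Let the parameters be $\eta$-separated, with $\eta<1/(4d^3)$. For $\ell,\ell'\in T^+$, let $e'$ be the number of even outer free bands. Then
$$
\dist^+(\ell,\ell')\le g+(e'-1)_+.
$$
For fixed $\ell$, equality holds for all $\ell'$ outside a set of relative measure less than $2d^3\eta$ in each component of $T^+$.
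\end{proposition}

\begin{proof}
Let $c\in\mathcal B$ take $\ell$ to $\ell'$, and put $n=g+(e'-1)_+$. Note that $n\le2g$, and so $n\eta/2<1/4$.

\smallskip

\noindent{\em The upper bound.} If $e'\ge1$, choose an even outer free band $I_z$, and call the other $e'-1$ such bands {\em marked}. We adjust a representative $\tilde c\in\Pic$ of $c$ in four steps.
\begin{enumerate}
\item Adding caustic points that lie on outer ovals, make $\tilde c$ odd on all non-free outer ovals. It is now odd on exactly $g-(r-s)-e'$ outer ovals.
\item For $s<i\le r$, add $\hat\alpha_i$ if necessary, so that $\|\chi_i(\tilde c)\|\ge1/4$.
\item Suppose $e'\ge1$. By (S3), on each outer band $I_j\ne I_z$ the function $h_{S(z)}$ is within $\eta$ of a constant $\theta_j\in\{0,1\}$. Let $\beta=\frac12\sum\theta_j$, the sum being over the outer ovals on which $\tilde c$ is odd. Add $\hat\alpha_s$ if necessary, so that $\|\chi_{S(z)}(\tilde c)-\beta\|\ge1/4$.
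\item Add a multiple of $\hat\alpha_{r+1}$, so that $\deg\tilde c=n$.
\end{enumerate}
The points $\hat\alpha_s,\dots,\hat\alpha_{r+1}$ lie on inner ovals. Together with (\ref{eq:toggle}), this shows that each step is possible and preserves what was achieved before.

Choose a point on each of the $n-g$ marked ovals, and take an effective invariant divisor $E\in\tilde c$ through these points. By parity, $E$ has at least two points on each marked oval and at least one on each odd outer oval. It also has a point over each $\Delta_i$, for otherwise (S1) would give $\|\chi_i(E)\|<n\eta/2$, contrary to step 2.

If $e'=0$, we have found all $g$ points of $E$. The point over $\Delta_i$ is then unique, so it is equal to its conjugate and is real.

If $e'\ge1$, we have found
$$
\bigl(g-(r-s)-e'\bigr)+2(e'-1)+(r-s)=n-1
$$
points. Suppose that $E$ contains a pair of non-real conjugate points. One of the two is among the points found, so the pair lies over some disc $\Delta_i$. It follows that the one remaining point of $E$ also lies over a disc. Thus $E$ consists of one point on each odd outer oval, two points on each marked oval, and points over the discs. By (S3), $\|\chi_{S(z)}(E)-\beta\|<n\eta/2$, contrary to step 3.

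In both cases $E$ is supported on $\mathcal C(\mathbf R)$, and Theorem \ref{th:algebra} gives the upper bound.

\smallskip

\noindent{\em The lower bound.} Consider the sets $\{i\}$ with $s<i\le r$, the sets $S(z,z')$, and the sets $S(z)$. There are at most $g(g+1)/2$ of them, all non-empty and proper. Call $c$ {\em generic} if $\|2\chi_S(c)\|>2g\eta$ for each of these sets $S$. By uniform distribution, the non-generic elements of any component have relative measure at most $4g\eta\cdot g(g+1)/2<2d^3\eta$.

Let a generic $c$ be represented by an effective divisor $E$ on $\mathcal C(\mathbf R)$ of degree at most $2g$. For each of the sets $S$, some point $p$ of $E$ must satisfy $\|h_S(\lambda(p))\|>\eta$. Therefore:
\begin{itemize}
\item[-] by (S1), $E$ has a point over each disc;
\item[-] by (S2), $E$ misses at most one outer oval;
\item[-] by (S3), if $E$ misses an outer oval, then it has a point on an inner oval that lies over none of the discs.
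\end{itemize}
This gives at least $g$ points, using at most one from each outer oval. Moreover, $E$ meets at least $(e'-1)_+$ of the even outer free ovals, and has a second point on each of them. Hence $\deg E\ge n$.
\end{proof}

For $m=k$ there is only one inner band, and $e'=e$. So, when all bands are short, the bound of Theorem \ref{th:upper} is the exact distance for most pairs of lines in any two components.

We can now prove the main result.

\begin{theorem}\label{th:main}
Fix a caustic type in $\mathbf E^d$ with $k$ pairs of caustics of the same geometric type. As the parameters $(a,\alpha)$ of this type vary, the values taken by $N$ are exactly the integers satisfying
$$
d-1\le N\le d-1+\max\Bigl\{0,\Bigl\lfloor\frac{k-1}2\Bigr\rfloor\Bigr\}.
$$
The greatest value of $N^+$ is $d-1+k$, and all integers from $d$ to $d-1+k$ occur as values of $N^+$. Each of the values named is taken on a non-empty open set of parameters.
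\end{theorem}

\begin{proof}
The bounds are in Corollary \ref{cor:upper}, which also settles the case $k=0$. For $1\le m\le k$, take the open set of $\eta$-separated parameters from Lemma \ref{lem:exist}, with $\eta<1/(4d^3)$. We claim that on this set
$$
N^+=g+m,\qquad N=g+\Bigl\lfloor\frac{m-1}2\Bigr\rfloor.
$$

For fixed $\ell$, the number $e'$ takes all values from $0$ to $m+1$ as $\ell'$ runs through the components of $T^+$. So Proposition \ref{prop:exact} gives $N^+=g+m$.

Reversing $\ell'$ replaces $e'$ by $m+1-e'$. One of these two numbers is at most $\lfloor(m+1)/2\rfloor$, which gives the upper bound for $N$. Now take a component with $e'=\lfloor(m+1)/2\rfloor$. The exceptional sets of Proposition \ref{prop:exact} have relative measure less than $1/2$, and reversal preserves the measure. So this component contains a line $\ell'$ such that neither $\ell'$ nor its reverse is exceptional. For this line, $\dist(\ell,\ell')=g+\lfloor(m-1)/2\rfloor$.

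As $m$ runs from $1$ to $k$, we obtain all the stated values.
\end{proof}

Taking the largest possible value $k=\lfloor(d-1)/2\rfloor$, we get

\begin{corollary}
Let $d\ge3$. Any two lines of $T$ are joined by at most $\lfloor(5d-7)/4\rfloor$ reflections in real mirrors, and any two lines of $T^+$ by at most $\lfloor3(d-1)/2\rfloor$. Both bounds are attained in every dimension. The bound $d-1$ holds in $T$ for all confocal families and all caustics if and only if $d\le6$.
\end{corollary}

\begin{example}
In $\mathbf E^7$, take
$$
a=(-10^7,\ 2000,\ 2001,\ 4000,\ 4001,\ 6000,\ 6001),
$$
$$
\alpha=(1000,\ 1001,\ 3000,\ 3001,\ 5000,\ 5001).
$$
Here $k=3$. Take $m=3$, so that no discs are needed. For $I_1,\dots,I_6$, Lemma \ref{lem:estimates}(a) applies with $\rho=1999$. The map $\lambda\mapsto-1-2\cdot10^7/\lambda$ sends $I_0$ to $[-1,1]$ and the other bands outside $[-3333,3333]$. So the parameters are $\eta$-separated with $\eta=1/1500<1/(4\cdot7^3)$, and $N=7$, $N^+=9$. In particular, these six caustics have two common tangents that cannot be joined by six reflections in real mirrors.
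\end{example}

\subsection{Caustics Close to the Degenerate Quadrics}\label{sec:focal}

The smallest value $N=d-1$ occurs in every confocal family, and for every caustic type.

\begin{theorem}
For any $a_1<\dots<a_d$ there is $\delta>0$ such that $N=d-1$ whenever $0<|\alpha_j-a_j|<\delta$ for all $j$.
\end{theorem}

\begin{proof}
Fix pairwise disjoint closed discs $\Delta_1,\dots,\Delta_d$ centred at $a_1,\dots,a_d$. Apply Lemma \ref{lem:estimates}(b) with $F\subset G_d$. For small $\delta$, we get $h_i<1/(2g)$ outside $\Delta_i$ for all $i\le g$.

By Corollary \ref{cor:upper}, we may assume that $k\ge1$. Let $I_r$ be the last double band. The bands $I_{r+1},\dots,I_g$ lie in $[a_{r+1},a_d]$, so they avoid $\Delta_1,\dots,\Delta_r$. Exactly one of them is free. Given two lines, orient them so that the element $c$ joining them is odd on this free oval.

Adding points $\hat\alpha_j$ with $j>r+1$, choose a representative of $c$ that is odd on all of $O_{r+1},\dots,O_g$. Adding points $\hat\alpha_i$ with $i\le r$, arrange that $\|\chi_i\|\ge1/4$ on it for $i=1,\dots,r$. Adding a multiple of $\hat\alpha_{r+1}\in O_r$, make its degree $g$.

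An effective invariant divisor in this class has a point over each of $\Delta_1,\dots,\Delta_r$ and a point on each of $O_{r+1},\dots,O_g$. These are all its points. Each of them is equal to its conjugate, so $g$ real reflections join the two lines.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Over the complex numbers, the number of reflections needed to join two lines is bounded by the genus of the Cayley curve. Over the reals it also depends on the ovals that carry no caustic point. Each such oval defines a sense of motion that only its own mirrors can reverse, and keeping this sense can cost an extra reflection. As a result, if only real mirrors are allowed, the hierarchy of $s$-skew lines of \cite{DR1} may continue past $s=d-2$, up to $s=\lfloor(5d-11)/4\rfloor$.

\smallskip

We have assumed that the caustics are distinct and non-degenerate. As in \cite{DR1}, a chain of reflections is a sequence of lines, with no condition on the order of the reflection points along them. Our lower bounds hold a fortiori for a particle that must always move forward, but we do not claim the upper bounds in that setting. We also leave open whether the value $N^+=d-1$ can occur for oriented lines when $k\ge1$.

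\subsection*{Table of Notations}

\begin{itemize}
\item[$T,\ T^+$\quad] the unoriented and the oriented real common tangents of the caustics
\item[$N,\ N^+$\quad] the number of real reflections needed to join any two lines of $T$, $T^+$
\item[$I_j,\ G_j$\quad] bands and gaps (see Section \ref{sec:confocal})
\item[$k$\quad] the number of double bands
\item[$\mathcal C,\ O_j$\quad] the generalized Cayley curve, of genus $g=d-1$, and its ovals
\item[$R_p$\quad] the reflection corresponding to $p\in\mathcal C(\mathbf R)$
\item[$\mathcal B$\quad] the real billiard algebra (see Theorem \ref{th:algebra})
\item[$h_S,\ \chi_S$\quad] harmonic measures and the associated homomorphisms (see Section \ref{sec:harmonic})
\end{itemize}

\end{document}
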